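\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{expl}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\lra}{\longrightarrow}
\newcommand{\smin}{\smallsetminus}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\sS}{\mathcal S}
\newcommand{\sO}{\mathcal O}
\newcommand{\sR}{\mathcal R}
\newcommand{\sW}{\mathscr W}
\newcommand{\admi}{\mathfrak X}
\newcommand{\Sm}{\mathrm{Sm}}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator{\hofib}{hofib}
\DeclareMathOperator{\intr}{int}

\begin{document}

\title{Functor calculus without the discriminant method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reis and Weiss showed that the Taylor tower of manifold calculus converges for the singular chains on a space of smooth maps $L\to\RR^k$ whose multijets avoid sets of large codimension. Their proof resolves discriminants in finite dimensional spaces of polynomial maps. We give a short proof by excision and general position, which also yields an explicit rate of convergence.
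\end{abstract}
\maketitle

\section{Introduction}\label{sec-intro}

General position is usually expected to determine only the first few homology groups of a space of smooth maps with forbidden singularities. Applied to cubical diagrams of such spaces, it says much more. We use it here to prove the convergence theorem of Reis and Weiss \cite{RW}, which they obtained by the discriminant method.

The prototype of that theorem is due to Vassiliev. Write $P$ for the vector space of $r$-jets at $0$ of maps $\RR^\ell\to\RR^k$, and $G$ for the group of $r$-jets of diffeomorphisms of $(\RR^\ell,0)$. Let $L$ be a closed smooth $\ell$-manifold. A $G$-invariant open semi-algebraic set $\admi\subset P$ determines an open subbundle of $J^r(L,\RR^k)$. Let $\Gamma(L)$ be its space of continuous sections, and let $\sW(L)$ be the space of smooth maps $f\colon L\to\RR^k$ with $j^rf\in\Gamma(L)$.

\begin{thm}[\cite{Vassiliev}]\label{thm-vass}
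The map $j^r\colon\sW(L)\to\Gamma(L)$ is an integral homology equivalence if $P\smin\admi$ has codimension at least $\ell+2$, and a homotopy equivalence if it has codimension at least $\ell+3$.
\end{thm}

Reis and Weiss allow conditions which involve several points of $L$ at once. Their data consist of a $G^T$-invariant open semi-algebraic set $\admi_T\subset P^T$ for each finite nonempty set $T$, such that restriction along any injection $S\to T$ takes $\admi_T$ into $\admi_S$. For open $U\subset L$, the space $\sW(U)$ now consists of the smooth maps $U\to\RR^k$ whose multijet at each finite nonempty $T\subset U$ lies in $\admi_T$. Let $\sS(U)$ be its singular chain complex. The role of the section space passes to the Taylor approximations of \cite{WeissEmb},
\begin{equation}\label{eqn-taylor}
T_i\sS(U)=\holim_{V\in\sO_i(U)}\sS(V).
\end{equation}
Here $\sO_i(U)$ is the poset of those open subsets of $U$ which have at most $i$ components, each diffeomorphic to $\RR^\ell$. Call $U$ \emph{tame} if it is diffeomorphic to the interior of a compact manifold. Call $\sS$ \emph{analytic} if $\sS(U)\to\holim_iT_i\sS(U)$ is a quasi-isomorphism for all tame $U$.

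\begin{thm}[{\cite[Thm.~1.3]{RW}}]\label{thm-main}
If $\admi_\bullet$ is coherently open and large enough \emph{(definition~\ref{defn-hyp})}, then $\sS$ is analytic.
\end{thm}

We prove this, along with its version for manifolds with boundary, as theorem~\ref{thm-rel}. The corresponding statement for section spaces, and theorem~\ref{thm-vass}, follow in section~\ref{sec-sections}.

Here is the idea. Remove $n$ disjoint cells from a compact subset of $L$. For $J\subset\{1,\dots,n\}$, let $K_J$ be the result of putting back the cells with labels in $J$. The maps which are admissible on $K_J$ form an open set in the space of all smooth maps, and we need the resulting cube of chain complexes to be highly cartesian. Sort the smooth maps $f$ according to the finite simplicial complex
\[
\Sigma(f)=\{J\mid f\text{ is admissible on }K_J\}.
\]
By excision, each of the finitely many classes contributes a tensor product to the total homotopy fiber of the cube. One factor is a relative singular chain complex, which general position controls. The other is the shifted simplicial chain complex of $\Sigma(f)$. If the second factor lowers the connectivity by $m$, then $f$ must have a chain of $m$ nested bad events. The codimension hypothesis then raises the connectivity of the first factor by enough to compensate.

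The proof in \cite{RW} makes $L$ algebraic by the Nash--Tognoli theorem and constructs tame finite dimensional approximations to the mapping space. It then uses Alexander duality, resolves the discriminants by cell-like maps, stabilizes the resulting spectral sequences, and appeals to the classification of homogeneous functors. None of these steps is needed here, and we use no result of \cite{RW}. Beyond textbook material we quote only the fact that Taylor approximations are polynomial (theorem~\ref{thm-poly}), which holds whether or not the tower converges. The longer route does give something that we do not address: it identifies Vassiliev's spectral sequence with that of the Taylor tower.

Several ingredients have a history. The passage from cubes to convergence in section~\ref{sec-handles} is the handle induction of Goodwillie and Weiss \cite[Thm.~2.3]{GW}. General position estimates for cubes are familiar in the case of embeddings; see \cite{SV} for an exposition, and \cite{WeissHom} for the passage from space-valued functors to homology. Through Hochster's formula \cite{Hochster}, lemma~\ref{lem-comb} is a form of the known bound on the projective dimension of a monomial ideal by the height of its lcm-lattice \cite{GPW}. Kupers \cite{Kupers} has proved and extended theorem~\ref{thm-vass} without discriminants, by delooping. His method concerns sheaves, and multilocal conditions do not in general define sheaves. For immersions without multiple points of a given order, Arone and \v{S}ar\v{c}evi\'c \cite{AS} estimate the layers of the homological tower by means of subspace arrangements. We know of no earlier proof of theorem~\ref{thm-main} other than the original one.

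\section{Admissible multijets and general position}\label{sec-general}

From now on $L$ is compact and may have boundary. Spaces of smooth maps carry the compact-open $C^\infty$ topology. The next two definitions are those of \cite[\S4]{RW}.

\begin{defn}\label{defn-bad}
A \emph{minimal bad event} for $h\in P^T$ is a nonempty $S\subset T$ which is minimal subject to $h|S\notin\admi_S$. A \emph{bad event} is a nonempty union of minimal ones. Its \emph{complexity} is the largest $j$ for which it is the last term of a chain $S_0\subsetneq\dots\subsetneq S_j$ of bad events. An element of $P$ is \emph{pure} if it lies outside the closure of the set of all coordinates $h_t$, where $h$ is any multijet and $t$ belongs to a bad event for $h$.

By taking multijets in local coordinates, we apply these terms to a smooth map and to finite subsets of its source. The map is \emph{admissible on} a set $K$ if it has no bad event contained in $K$.
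\end{defn}

\begin{defn}\label{defn-hyp}
The family $\admi_\bullet$ is \emph{coherently open} if, whenever a smooth map $f$ from an open subset of $\RR^\ell$ to $\RR^k$ is admissible on a finite set $S$, there is a neighborhood of $S$ on which all maps sufficiently close to $f$ are admissible. It is \emph{large enough} if there are natural numbers $\zeta\ge1$ and $c(p,j)$, for $0\le j<p$, with the following properties in every $P^T$.
\begin{itemize}
\item[(i)] Having a bad event with $p$ elements is a condition of codimension at least $p\ell+2$.
\item[(ii)] Minimal bad events have at most $\zeta$ elements.
\item[(iii)] Having a bad event with $p$ elements and complexity $j$ is a condition of codimension at least $c(p,j)$, and
\[
\theta(p):=\min_{0\le j<p}\big(c(p,j)-p\ell-j\big)\lra\infty\quad\text{as }p\to\infty.
\]
\end{itemize}
\end{defn}

We assume throughout that $\admi_\bullet$ is coherently open and satisfies (ii) and (iii). Condition (i) will not be needed. For $n\ge1$ and $0\le q\le\ell$ put
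\[
b(n,q)=\min_{p\ge n}\theta(p)-1+n(\ell-q).
\]
This is nondecreasing in $n$ and tends to infinity with $n$.

Fix a smooth map $\varphi\colon L\to\RR^k$ whose $r$-jets at the points of $\partial L$ are pure. Let $\sO(L)$ be the poset of open neighborhoods of $\partial L$ in $L$. For $U\in\sO(L)$, the smooth maps $U\to\RR^k$ with the same $r$-jets as $\varphi$ along $\partial L$ form an affine space $\Sm(U)$. By purity, their bad events miss $\partial L$. For $K\subset U$ put
\[
\sW(U,K)=\{f\in\Sm(U)\mid f\text{ is admissible on }K\},
\]
and let $\sW(U)=\sW(U,U)$ and $\sS(U)=C_*\sW(U)$. Admissibility is preserved by precomposition with codimension zero embeddings. Hence $\sS$ is \emph{good}: it takes isotopy equivalences relative to $\partial L$ to quasi-isomorphisms. (By uniqueness of collars, the isotopies can be taken to be stationary near $\partial L$.)

In (\ref{eqn-taylor}), an element of $\sO_i(U)$ is now the disjoint union of an open collar on $\partial L$ and at most $i$ copies of $\RR^\ell$. We say that $U$ has \emph{handle dimension} $\le q$ if it is diffeomorphic relative to $\partial L$ to $\breve M=(M\smin\partial M)\cup\partial L$, where $M$ is built from a closed collar on $\partial L$ by attaching finitely many handles of index $\le q$. The \emph{tame} sets are those of handle dimension $\le\ell$. Chain complexes are graded over $\ZZ$, and are called \emph{$b$-connective} if their homology vanishes in degrees $<b$.

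The following contains theorem~\ref{thm-main} and its relative version \cite[Thm.~4.10]{RW}.

\begin{thm}\label{thm-rel}
Let $n\ge1$ and $0\le q\le\ell$. If $U\in\sO(L)$ has handle dimension $\le q$, then the homotopy fiber of $\sS(U)\to T_{n-1}\sS(U)$ is $b(n,q)$-connective. Consequently $\sS$ is analytic.
\end{thm}

The proof ends in section~\ref{sec-handles}. We begin with two direct consequences of the hypotheses.

\begin{lem}\label{lem-open}
Let $K\subset U$ be compact and $f\in\sW(U,K)$. Then there are neighborhoods $N$ of $f$ in $\Sm(U)$ and $V$ of $K$ in $U$ with $N\subset\sW(U,V)$. In particular, $\sW(U,K)$ is open in $\Sm(U)$.
\end{lem}

\begin{proof}
Purity is an open condition. So there is a neighborhood of $\partial L$ which meets no bad event of any map close to $f$. For finite $K$, the lemma therefore follows from coherent openness in a chart about $K\smin\partial L$.

In general, the finite case provides open sets $N_x$ and $V_x\supset\{x_1,\dots,x_\zeta\}$ for each $x\in K^\zeta$. Finitely many of the sets $V_x^\zeta$ cover $K^\zeta$, and their union contains $V^\zeta$ for some neighborhood $V$ of $K$. Let $N$ be the intersection of the corresponding $N_x$. Any subset of $V$ with at most $\zeta$ elements lies in one of these $V_x$. By (ii), no map in $N$ has a minimal bad event in $V$.
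\end{proof}

\begin{lem}\label{lem-general}
Let $E_1,\dots,E_n$ be disjoint $q$-dimensional submanifolds of $L\smin\partial L$, and let $X'\subset X$ be open subsets of $\Sm(L)$. Suppose that each $f\in X\smin X'$ has a bad event of complexity at least $m-1$ which meets every $E_i$ and has at most $n\zeta$ elements. Then the pair $(X,X')$ is $(b(n,q)+m-1)$-connected. Hence $C_*(X,X')$ is $(b(n,q)+m)$-connective.
\end{lem}

\begin{proof}
Let $\sigma\colon(D^d,S^{d-1})\to(X,X')$ be a map with $d<b(n,q)+m$. We must deform it, as a map of pairs, into $X'$. Since $X$ and $X'$ are open in a locally convex affine space, any close approximation to $\sigma$ is linearly homotopic to $\sigma$ as a map of pairs. We may thus replace $\sigma$ by $u\mapsto\sum_a\lambda_a(u)\sigma(u_a)$, for a fine smooth partition of unity $(\lambda_a)$ and points $u_a$ in the supports. Then $\sigma(u)(x)$ is smooth in $(u,x)$.

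Embed $L$ in a euclidean space. Choose a smooth function $\rho$ on $L$ which is positive off $\partial L$ and has zero $r$-jet along $\partial L$. Let $\Lambda$ be the finite dimensional vector space of maps $\rho g\colon L\to\RR^k$, where $g$ is polynomial of degree $\le(2r+2)n\zeta$ (compare \cite[App.~A]{RW}). Its elements realize arbitrary $r$-jets at any $p\le n\zeta$ distinct interior points $x_1,\dots,x_p$. Indeed, $\rho(x)\prod_{s\ne t}\|x-x_s\|^{2r+2}$ is nonzero at $x_t$ and has zero $r$-jet at the other $x_s$, and we may multiply it by any polynomial map of degree $\le r$.

Fix $p$ and $j$ with $n\le p\le n\zeta$ and $m-1\le j<p$. Let $Z$ be the manifold of $p$-tuples $x$ of distinct interior points with $x_i\in E_i$ for $i\le n$. Its dimension is $p\ell-n(\ell-q)$. In local coordinates,
\[
(u,x,v)\longmapsto j^r_x\big(\sigma(u)+v\big)
\]
is a submersion from $D^d\times Z\times\Lambda$ to $P^p$, already as a function of $v$. The multijets for which $\{1,\dots,p\}$ is a bad event of complexity $j$ form a semi-algebraic set, hence a finite union of submanifolds of codimension $\ge c(p,j)$. The preimage of this set is a countable union of manifolds of dimension at most
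\[
d+p\ell-n(\ell-q)+\dim\Lambda-c(p,j)\ \le\ \dim\Lambda+d-b(n,q)-m\ <\ \dim\Lambda.
\]
Its projection to $\Lambda$ therefore has measure zero. Choose a small $v$ outside these null sets for all $p$ and $j$. Then $\sigma+v$ lands in $X'$.
\end{proof}

\section{Cubes of admissible maps}\label{sec-cubes}

Let $I=\{1,\dots,n\}$. A \emph{cube} of chain complexes is a contravariant functor $J\mapsto C_J$ on the subsets of $I$. Its \emph{total fiber} is the total complex
\begin{equation}\label{eqn-tfib}
\bigoplus_{J\subset I}C_J[\,|J|-n\,],
\end{equation}
formed with the alternating sums of the maps $C_J\to C_{J\smin\{i\}}$; here $[s]$ raises degrees by $s$. This construction is exact and preserves quasi-isomorphisms. It can also be computed by taking homotopy fibers in one direction after another.

Let $\sR$ be a family of subsets of $I$, and let $J_0\subset I$. Consider the cube which has $\ZZ$ at those $J\supset J_0$ that contain no member of $\sR$, and $0$ elsewhere, all maps between copies of $\ZZ$ being identities. Denote its total fiber by $Q(\sR,J_0)$.

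\begin{lem}\label{lem-comb}
If $H_{-m}Q(\sR,J_0)\ne0$, then $m\ge0$ and there are $R_1,\dots,R_m\in\sR$ with
\[
J_0\ \subsetneq\ J_0\cup R_1\ \subsetneq\ \cdots\ \subsetneq\ J_0\cup R_1\cup\dots\cup R_m=I.
\]
\end{lem}

\begin{proof}
We induct on $|\sR|$. Let $\sR$ be empty. If $J_0=I$, the total fiber is $\ZZ$ in degree $0$. Otherwise the cube is constant in some direction $i\notin J_0$, and its total fiber is acyclic.

Now let $R\in\sR$ and $\sR'=\sR\smin\{R\}$. We have $R\not\subset J_0$, for otherwise $Q(\sR,J_0)=0$. Sorting the sets $J$ by whether they contain $R$ gives an exact sequence
\[
0\lra Q(\sR,J_0)\lra Q(\sR',J_0)\lra Q(\sR',J_0\cup R)\lra0.
\]
So $H_{-m}Q(\sR',J_0)\ne0$ or $H_{-(m-1)}Q(\sR',J_0\cup R)\ne0$. In the first case induction supplies the chain. In the second, take $R_1=R$, and induction supplies the rest.
\end{proof}

\begin{thm}\label{thm-cube}
Let $n\ge1$ and $\partial L\subset K\subset L$. Let $E_1,\dots,E_n$ be disjoint $q$-dimensional submanifolds of $L\smin K$ such that $K_J=K\cup\bigcup_{i\in J}E_i$ is compact for every $J\subset I$. Then the total fiber of $J\mapsto C_*\sW(L,K_J)$ is $b(n,q)$-connective.
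\end{thm}

\begin{proof}
The sets $W_J=\sW(L,K_J)$ are open in $\Sm(L)$ by lemma~\ref{lem-open}. For $f\in\Sm(L)$, the family $\Sigma(f)=\{J\mid f\in W_J\}$ is closed under passage to subsets. List the finitely many families which occur as $\Sigma_1,\Sigma_2,\dots$, in order of nonincreasing cardinality. Define open subsets of $\Sm(L)$ by
\[
Y_s=\bigcap_{J\in\Sigma_s}W_J,\qquad X_s=Y_1\cup\dots\cup Y_s,\qquad X_0=\emptyset.
\]
We have $f\in Y_s$ if and only if $\Sigma(f)\supset\Sigma_s$. By the choice of order,
\[
X_s\smin X_{s-1}=Y_s\smin X_{s-1}=\{f\mid\Sigma(f)=\Sigma_s\}.
\]
The $X_s$ thus give a finite filtration of our cube, and it suffices to treat the quotients
\begin{equation}\label{eqn-quotient}
J\longmapsto C_*(W_J\cap X_s,\,W_J\cap X_{s-1}).
\end{equation}

If $J\notin\Sigma_s$, the two spaces in (\ref{eqn-quotient}) coincide and the complex is zero. If $J\in\Sigma_s$, then $W_J\cap X_s$ is the union of the open sets $Y_s$ and $W_J\cap X_{s-1}$. By excision, the inclusion of $C_*(Y_s,Y_s\cap X_{s-1})$ is then a quasi-isomorphism. These inclusions commute with the maps of the cube. Hence the total fiber of (\ref{eqn-quotient}) is quasi-isomorphic to
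\begin{equation}\label{eqn-tensor}
C_*(Y_s,Y_s\cap X_{s-1})\otimes Q(\sR,\emptyset),
\end{equation}
where $\sR$ consists of the minimal subsets of $I$ not belonging to $\Sigma_s$. Both factors are free and bounded below. If the second is acyclic we are done. Otherwise let $-m$ be the lowest degree in which it has homology, and take $R_1,\dots,R_m$ from lemma~\ref{lem-comb}. Note that $1\le m\le n$.

Let $f\in Y_s\smin X_{s-1}$. Since $R_a\notin\Sigma(f)$, there is a minimal bad event $S_a\subset K_{R_a}$ for $f$. It meets $E_i$ exactly when $i\in R_a$, because $f$ is admissible on $K_J$ for every $J\subsetneq R_a$. Therefore
\[
S_1\ \subsetneq\ S_1\cup S_2\ \subsetneq\ \cdots\ \subsetneq\ S_1\cup\dots\cup S_m
\]
is a strictly increasing chain of bad events. Its last term meets every $E_i$, has complexity at least $m-1$, and has at most $n\zeta$ elements. By lemma~\ref{lem-general}, the first factor of (\ref{eqn-tensor}) is $(b(n,q)+m)$-connective. The second is $(-m)$-connective, so the K\"unneth theorem finishes the proof.
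\end{proof}

\section{Handle induction after Goodwillie and Weiss}\label{sec-handles}

We first pass from compact sets to open sets, much as in \cite[\S3]{RW}. Let $K$ be compact with $\partial L\subset K\subset U$. Call $K$ a \emph{spine} of $U$ if, for every neighborhood $V$ of $K$, there is a smooth isotopy of embeddings $e_t\colon U\to U$ with $e_0=\mathrm{id}$ and $e_1(U)\subset V$ which is stationary on $K$ and near $\partial L$.

\begin{lem}\label{lem-spine}
If $K$ is a spine of $U$, then the inclusion and the restriction
\[
\sW(U)\lra\sW(U,K)\longleftarrow\sW(L,K)
\]
are weak homotopy equivalences.
\end{lem}

\begin{proof}
Consider a map of pairs $(D^d,S^{d-1})\to(\sW(U,K),\sW(U))$. By lemma~\ref{lem-open} and compactness, all maps in this family are admissible on one neighborhood $V$ of $K$. Precomposition with $e_t$ is then a homotopy of pairs which ends in $\sW(U)$. This deals with the inclusion.

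Choose a smooth function $\chi$ on $L$ with support in $U$ and equal to $1$ near $K$. Then $f\mapsto\chi f+(1-\chi)\varphi$ is a homotopy inverse for the restriction, since the straight line homotopies do not change germs along $K$.
\end{proof}

Given disjoint closed subsets $A_i$ of $U\in\sO(L)$ which miss $\partial L$, indexed by a finite nonempty set $I$, we write
\begin{equation}\label{eqn-opencube}
U_J=U\smin\bigcup_{i\notin J}A_i\qquad(J\subset I).
\end{equation}
Call $(U_J)$ a \emph{handle cube of index $q$} if there are $K$ and $q$-dimensional $E_i$ as in theorem~\ref{thm-cube} such that $K_J$ is a spine of $U_J$ for every $J$.

\begin{expl}\label{expl-balls}
Let $U$ be the disjoint union of an open collar on $\partial L$ and open balls $A_i$. Then $(U_J)$ is a handle cube of index $0$. Take $K=\partial L$, and let $E_i$ be a point of $A_i$.
\end{expl}

\begin{lem}\label{lem-handles}
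Let $U$ have handle dimension $\le q$, where $1\le q\le\ell$, and let $n\ge1$. There is a handle cube of index $q$ with $|I|=n$ and $U_I=U$ in which all other $U_J$ have handle dimension $\le q-1$.
\end{lem}

One deletes $n$ parallel cocores from each $q$-handle, as in \cite{GW}. Appendix~\ref{sec-spines} gives the details. Next we state the one result that we need from manifold calculus.

\begin{thm}[{Weiss \cite[Thm.~4.1 and \S10]{WeissEmb}}]\label{thm-poly}
Let $F$ be a contravariant functor from $\sO_i(L)$ to chain complexes which takes isotopy equivalences to quasi-isomorphisms, and define $T_iF$ as in \emph{(\ref{eqn-taylor})}. For any cube \emph{(\ref{eqn-opencube})} with $|I|>i$, the total fiber of $J\mapsto T_iF(U_J)$ is acyclic.
\end{thm}

Weiss states this for space-valued functors and $|I|=i+1$. Larger cubes follow by regarding a cube as a map of smaller ones. Chain complexes follow by applying his statement to the Dold--Kan spaces of all shifts of $F$; these preserve homotopy limits and together detect quasi-isomorphisms. See also \cite[\S\S1,\,5]{Arakawa} for general target categories.

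\begin{lem}\label{lem-initial}
In a cube $(C_J)_{J\subset I}$ of chain complexes, $C_I$ is $b$-connective under either of these assumptions:
\begin{itemize}
\item[(a)] for every $I'\subset I$, the total fiber of $(C_J)_{J\subset I'}$ is $b$-connective;
\item[(b)] the total fiber is $b$-connective, and $C_J$ is $(b+|I|)$-connective for $J\ne I$.
\end{itemize}
\end{lem}

\begin{proof}
For (a), induct on $|I|$, the case $I=\emptyset$ being trivial. Choose $i\in I$. The cubes $J\mapsto C_J$ and $J\mapsto\hofib(C_{J\cup\{i\}}\to C_J)$ on $I\smin\{i\}$ both satisfy (a), and $C_I$ is an extension of their values at $I\smin\{i\}$. For (b), note that $C_I$ is the quotient of (\ref{eqn-tfib}) by the subcomplex of terms with $J\ne I$, which is $b$-connective.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm-rel}]
Let $\Phi_n(U)$ be the homotopy fiber of $\sS(U)\to T_{n-1}\sS(U)$. It is acyclic for $U\in\sO_{n-1}(L)$, since $U$ is then the largest element of $\sO_{n-1}(U)$. Moreover:
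\begin{itemize}
\item[$(*)$] For a handle cube of index $q$ with $|I|\ge n$, the total fiber of $J\mapsto\Phi_n(U_J)$ is $b(n,q)$-connective.
\end{itemize}
Indeed, theorem~\ref{thm-poly} lets us replace $\Phi_n(U_J)$ by $\sS(U_J)$. The maps of lemma~\ref{lem-spine} are natural in $J$, so we may replace this in turn by $C_*\sW(L,K_J)$. Now theorem~\ref{thm-cube} applies, and $b(|I|,q)\ge b(n,q)$.

We show by induction on $q$ that $\Phi_n(U)$ is $b(n,q)$-connective. If $q=0$, then $U$ consists of a collar and finitely many balls. Let $I$ index the balls and form the cube of example~\ref{expl-balls}. For $I'\subset I$, the total fiber of $(\Phi_n(U_J))_{J\subset I'}$ is acyclic if $|I'|<n$, and is $b(n,0)$-connective by $(*)$ otherwise. Lemma~\ref{lem-initial}(a) gives the claim.

If $q>0$, take the cube of lemma~\ref{lem-handles}. For $J\ne I$, the complex $\Phi_n(U_J)$ is $b(n,q-1)$-connective by induction, and $b(n,q-1)=b(n,q)+n$. The claim follows from $(*)$ and lemma~\ref{lem-initial}(b).

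Finally, let $U$ be tame. The homotopy fiber of $\sS(U)\to\holim_iT_i\sS(U)$ is $\holim_n\Phi_n(U)$. As $b(n,\ell)\to\infty$, each tower of groups $H_d\Phi_n(U)$ is eventually zero. So this homotopy limit is acyclic, by the Milnor exact sequence.
\end{proof}

\section{Section spaces}\label{sec-sections}

We return to a single set $\admi\subset P$, with complement of codimension at least $\ell+2$, and put $\admi_T=\admi^T$. This family is coherently open, and its pure jets are the elements of $\admi$. We can take $\zeta=1$ and $c(p,j)=p(\ell+2)$, which gives $b(n,q)=n(\ell+1-q)$. Let $\Gamma(U)$ be the space of continuous sections of $J^r(U,\RR^k)$ which have values in $\admi$ and agree with $j^r\varphi$ on $\partial L$. Put $\sS_\Gamma(U)=C_*\Gamma(U)$.

\begin{thm}[{cf.\ \cite[Thms.~1.2 and~3.1]{RW}}]\label{thm-sections}
The conclusions of theorem~\ref{thm-rel} hold for both $\sS$ and $\sS_\Gamma$, with $b(n,q)=n(\ell+1-q)$.
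\end{thm}

\begin{proof}
Only $\sS_\Gamma$ needs comment. Repeat the proof with $\Sm(U)$ replaced by the affine space of all continuous sections of $J^r(U,\RR^k)$ extending $j^r\varphi|\partial L$, in the compact-open topology. Lemma~\ref{lem-open} holds because $\admi$ is open. In lemma~\ref{lem-general}, approximate the finitely many sections $\sigma(u_a)$ by smooth ones, and perturb by $j^rv$ in place of $v$. For goodness and lemma~\ref{lem-spine}, use pullback of jets in place of precomposition, and $j^r\varphi$ in place of $\varphi$. The rest is unchanged.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm-vass}, with boundary allowed]
A set $V\in\sO_i(L)$ has a spine $K=\partial L\cup S$, where $S$ has one point in each ball. The space $\sW(V,K)$ and its analogue for sections are preimages of $\admi^S$ under surjective continuous affine maps to $P^S$. So both map to $\admi^S$ by homotopy equivalences. By lemma~\ref{lem-spine}, the map $\sS(V)\to\sS_\Gamma(V)$ is a quasi-isomorphism. Hence the two Taylor towers agree, and $\sS(L)\to\sS_\Gamma(L)$ is a quasi-isomorphism by theorem~\ref{thm-sections}.

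In codimension at least $\ell+3$ we can take $c(p,j)=p(\ell+3)$, so that $b(1,\ell)=2$. Lemma~\ref{lem-general}, with $n=m=1$ and $E_1=L\smin\partial L$, shows that $(\Sm(L),\sW(L))$ is $2$-connected. Thus $\sW(L)$ is simply connected, and likewise $\Gamma(L)$. Both have the homotopy type of CW-spaces, being open in Fr\'echet spaces, so Whitehead's theorem applies.
\end{proof}

\appendix

\section{Spines of handlebodies}\label{sec-spines}

\begin{proof}[Proof of lemma~\ref{lem-handles}]
Identify $U$ with $\breve M$, where the $q$-handles of $M$ are disjoint and attached last. Write $(x,y)\in D^q\times D^{\ell-q}$ for the coordinates in a $q$-handle. Everything below is done in all the $q$-handles at once.

Choose disjoint closed balls $B_1,\dots,B_n$ in the interior of $D^q$, with centers $z_i$. Choose an open collar on $\partial M\smin\partial L$, away from $\partial L$, which for $x$ near the $B_i$ is given by $\|y\|>1/2$ with radial collar lines. Let $M'\subset U$ be its complement in $M$. Define subsets of $U$ by
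\[
A_i=\{x=z_i\},\qquad E_i=\{x\in\intr B_i,\ y=0\},\qquad K=M'\smin\bigcup_i\{x\in\intr B_i\}.
\]
The $A_i$ are closed in $U$. Each $K_J$ is compact, because $K$ contains $\partial B_i\times\{0\}$.

Three isotopies in succession move $U_J$ within itself into any prescribed neighborhood of $K_J$.
\begin{itemize}
\item[(1)] Shrink the collar lines towards $M'$. This does not change $x$ near the $B_i$.
\item[(2)] For $i\notin J$, push $x\in B_i\smin\{z_i\}$ radially into a thin shell along $\partial B_i$, keeping it fixed near $\partial B_i$.
\item[(3)] For $i\in J$ and $x\in B_i$, shrink $y$ to $\lambda(x)y$. Here $\lambda\colon B_i\to(0,1]$ is smooth, equal to $1$ near $\partial B_i$, and very small outside a thin shell along $\partial B_i$.
\end{itemize}
All three are stationary on $K_J$ and near $\partial L$. So $K_J$ is a spine of $U_J$.

Since $B_i\smin\{z_i\}$ is an open collar on $\partial B_i$, the set $U_J$ is diffeomorphic to $\breve M_J$, where $M_J=M\smin\bigcup_{i\notin J}\{x\in\intr B_i\}$ with corners rounded. For $s\ge1$, the complement of $s$ such open balls in $D^q$ is a collar on $\partial D^q$ with $s-1$ handles of index $q-1$ attached, namely the walls between the holes. Taking the product with $D^{\ell-q}$, we see that $M_J$ needs no handles of index $q$ when $J\ne I$.
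\end{proof}

\begin{thebibliography}{99}

\bibitem{Arakawa} K.~Arakawa, \emph{A context for manifold calculus}, arXiv:2403.03321.

\bibitem{AS} G.~Arone and F.~\v{S}ar\v{c}evi\'c, \emph{Intrinsic convergence of the homological Taylor tower for $r$-immersions in $\RR^n$}, arXiv:2301.03131.

\bibitem{GPW} V.~Gasharov, I.~Peeva and V.~Welker, \emph{The lcm-lattice in monomial resolutions}, Math. Res. Lett. \textbf{6} (1999), 521--532.

\bibitem{GW} T.~Goodwillie and M.~Weiss, \emph{Embeddings from the point of view of immersion theory: Part II}, Geom. Topol. \textbf{3} (1999), 103--118.

\bibitem{Hochster} M.~Hochster, \emph{Cohen--Macaulay rings, combinatorics, and simplicial complexes}, in: Ring Theory II, Dekker, New York, 1977, 171--223.

\bibitem{Kupers} A.~Kupers, \emph{Three applications of delooping to $h$-principles}, Geom. Dedicata \textbf{202} (2019); arXiv:1701.06788.

\bibitem{RW} R.~Reis and M.~Weiss, \emph{Functor calculus and the discriminant method}, Q. J. Math. \textbf{65} (2014); arXiv:1103.1483.

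\bibitem{SV} F.~\v{S}ar\v{c}evi\'c and I.~Voli\'c, \emph{A streamlined proof of the convergence of the Taylor tower for embeddings in $\RR^n$}, arXiv:1707.09201.

\bibitem{Vassiliev} V.~A.~Vassiliev, \emph{Complements of discriminants of smooth maps: topology and applications}, Transl. Math. Monogr. \textbf{98}, Amer. Math. Soc., 1992.

\bibitem{WeissEmb} M.~Weiss, \emph{Embeddings from the point of view of immersion theory: Part I}, Geom. Topol. \textbf{3} (1999), 67--101.

\bibitem{WeissHom} M.~Weiss, \emph{Homology of spaces of smooth embeddings}, Q. J. Math. \textbf{55} (2004), 499--504.

\end{thebibliography}

\end{document}
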